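\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sgn}{sgn}

\title{On the Rolling Tachyon Equations\\ of Cubic Superstring Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At the first nontrivial level of cubic superstring field theory, the decay
of a non-BPS brane is described by two nonlinear integral equations or,
after a further approximation, by one. The equations contain a parameter
$q$, and string theory prescribes $q^2=0.9555\ldots$ Solutions rolling from
one vacuum to the other were found numerically in 2003. Their existence has
been proved only for the single equation, and only for sufficiently small
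$q$.

We prove that both the single equation and the system have rolling
solutions for all $q^2\le0.96$, including the string value. For the single
equation we also prove that the iteration used in the numerical work
converges, and that the solution is unique above an explicit barrier. For
large $q$ we prove that neither problem has a rolling solution, so the
critical values of $q$ are finite.
\end{abstract}

\section{Introduction}

An unstable D-brane is expected to decay through a motion of its tachyon
field towards a stable vacuum \cite{Sen}. In string field theory the
equations of this motion contain time derivatives of all orders, and it is
not evident that they have solutions of the expected kind. In the simplest
bosonic models the field oscillates with growing amplitude and does not
settle in the vacuum \cite{MZ}.

For a non-BPS brane, Aref'eva, Joukovskaya and Koshelev \cite{AJK} derived
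the equations of motion from the cubic superstring action \cite{ABKM}
truncated at level $(1/2,1)$. For a spatially homogeneous tachyon $\Psi$ and
auxiliary field $\Upsilon$ they read
\begin{equation}\label{sys}
e^{\frac14\partial_t^2}\Upsilon=\Psi^2,\qquad
(1-q^2\partial_t^2)e^{\frac14\partial_t^2}\Psi=\Upsilon\Psi .
\end{equation}
If the nonlocality of the auxiliary field is neglected, one equation remains:
\begin{equation}\label{one}
(1-q^2\partial_t^2)e^{\frac14\partial_t^2}\Phi=\Phi^3 .
\end{equation}
This equation is also the basis of a model of dark energy \cite{Ar}.
The theory fixes the value of the parameter,
\begin{equation}\label{qstr}
q^2_{\rm string}=\Bigl(4\ln\frac{3\sqrt3}{4}\Bigr)^{-1}=0.9555\ldots
\end{equation}
The problem is to find solutions that tend to the vacua $\pm1$ as
$t\to\pm\infty$.

Computations by Ya.~Volovich \cite{Vol}, on which \cite{AJK} relies,
produced such solutions for $q$ below a critical value, with
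$q^2_{\rm cr}\approx1.37$ for (\ref{one}) and $q^2_{\rm cr}\approx2.24$ for
(\ref{sys}). At $q=0$ equation (\ref{one}) is the $p$-adic string equation
with $p=3$, for which Vladimirov and Volovich proved existence by monotone
iteration \cite{VV}. That theorem has been extended to many equations with
nonnegative kernels, see \cite{Jou,Kh1,Kh2}. For $q>0$, Prokhorenko
\cite{Pro} proved by a fixed point argument that (\ref{one}) has a solution
of the required kind if $q$ is less than an unspecified small number.
Approximate analytic solutions are studied in \cite{CN}. We know of no
existence proof for (\ref{one}) at the value (\ref{qstr}), of none for
(\ref{sys}) at any value of $q$, and of no proof that the critical values
are finite.

There are two obstacles. For $q>0$ the integral kernel changes sign, so the
iteration does not preserve order. Moreover, at the string value the vacua
are not ground states. The symbol $(1+q^2\xi^2)e^{-\xi^2/4}$ then has a
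maximum $\lambda>1.8$, and the mean value of
$\frac14\Phi^4-\frac12\Phi(1-q^2\partial^2)e^{\partial^2/4}\Phi$, which is
$-1/4$ at the vacua, is $-\lambda^2/6<-1/2$ on a suitable cosine. This
excludes global minimization, which works for some other sign-changing
kernels \cite{BCC}.

Here we prove existence for both problems when $0\le q^2\le0.96$, and
nonexistence of rolling solutions, as defined below, when $q$ is large. The
only numerical input is a short list of values of elementary functions and
of the error function.

The plan of the paper is the following. Section~\ref{s:setup} defines
rolling solutions and estimates the linear operator. Section~\ref{s:one}
treats equation (\ref{one}) (Theorem~1), and Section~\ref{s:sys} treats the
system (\ref{sys}) (Theorem~2). Nonexistence is proved in
Section~\ref{s:large} (Theorem~3).

\section{Statement of the Problem}\label{s:setup}

All functions are real, and $q\ge0$. Put
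$$
k(t)=\pi^{-1/2}e^{-t^2},\qquad k_q=k-q^2k''=(1+2q^2-4q^2t^2)k ,
$$
and let $K$ and $K_q$ be the convolutions with $k$ and $k_q$. As in
\cite{AJK,Vol}, we understand (\ref{one}) and (\ref{sys}) as the integral
equations
\begin{gather}
K_q\Phi=\Phi^3,\label{Ione}\\
K\Upsilon=\Psi^2,\qquad K_q\Psi=\Upsilon\Psi\label{Isys}
\end{gather}
for bounded measurable functions on $\R$.

We call a solution of (\ref{Ione}) a \emph{rolling solution} if it joins the
vacua and changes sign once:
\begin{equation}\label{bc}
\lim_{t\to\pm\infty}\Phi(t)=\pm1,\qquad
(t-t_*)\Phi(t)\ge0\quad\text{for some $t_*$ and all $t$}.
\end{equation}
We call a solution of (\ref{Isys}) rolling if $\Psi$ satisfies (\ref{bc})
and $\Upsilon\ge0$. The last condition is automatic in the approximation
(\ref{one}), where $\Upsilon=\Psi^2$.

Following \cite{VV}, we pass from odd functions to their restrictions to
$t>0$. Then $K_q$ becomes the operator $B_q$ with kernel
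\begin{equation}\label{B}
\begin{split}
B_q(t,\tau)&=k_q(t-\tau)-k_q(t+\tau)=-\int_{|t-\tau|}^{t+\tau}k_q'(x)\,dx\\
&=\frac2\pi\int_0^\infty(1+q^2\xi^2)e^{-\xi^2/4}\sin\xi t\,\sin\xi\tau\,d\xi .
\end{split}
\end{equation}
We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and norm
of $L^2(0,\infty)$, and $x_\pm=\max(\pm x,0)$. Let
$$
h_q(t)=(B_q1)(t)=2\int_0^tk_q=\erf t+4q^2t\,k(t),\qquad g_q=h_q-1 .
$$
\emph{A bar will mark quantities taken at $q^2=\bar q^{\,2}=0.96$.} Since
\begin{equation}\label{aff}
B_q=(1-\theta)B_0+\theta\bar B,\qquad\theta=q^2/0.96,
\end{equation}
most estimates will be needed only at $q=0$ and $q=\bar q$.

The kernel $B_0$ is positive. The last expression in (\ref{B}) gives the
operator inequality $0\le B_q\le\lambda_q$, where $\lambda_q$ is the maximum
of the symbol. The formula $-k_q'(x)=2x(1+6q^2-4q^2x^2)k(x)$ gives the
pointwise bound $B_q(t,\tau)\le\beta_q\,t\tau$, where
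$\beta_q=4(1+6q^2)/\sqrt\pi$. We have
\begin{equation}\label{const}
\lambda_0=1,\quad\bar\lambda=3.84\,e^{1/3.84-1}<1.833,\quad
\beta_0<2.26,\quad\bar\beta<15.26 .
\end{equation}

Put $t_0=(2.92/3.84)^{1/2}=0.872\ldots$ and
$t_1=(6.76/3.84)^{1/2}=1.326\ldots$ The function $\bar k$ is positive on
$[0,t_0)$ and negative on $(t_0,\infty)$. It decreases on $[0,t_1]$ and then
increases to zero. Thus $\bar h$ is concave and increasing on $[0,t_0]$, and
afterwards decreases to $1$. We shall use the following values, which are
correct to within $10^{-4}$:
$$
\begin{array}{lll}
\bar h(0.35)=1.0502,&\bar h(0.6)=1.5108,&\bar h(t_0)=1.6657,\\
\bar h(1.43)=1.3577,&\bar h(1.55)=1.2755,&\bar h(1.8)=1.1418,\\
\bar h(2.1)=1.0523,&\bar h(2.3)=1.0240,&\bar h(3.17)=1.0003,\\[3pt]
\bar k(0)=1.6474,&\bar k(0.68)=0.4066,&\bar k(1.05)=-0.2461,\\
\bar k(t_1)=-0.3726.&&
\end{array}
$$
In particular,
\begin{equation}\label{mass}
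\min(3t,1)\le\bar h(t)<\frac53,\qquad
\int_0^\infty\bar k_+<\frac56,\qquad\int_0^\infty\bar k_-<\frac13 .
\end{equation}

\medskip\noindent{\bf Lemma 1.} {\it For $t>0$ the negative part of the
kernel $\bar B$ satisfies}
\begin{gather}
\int_0^{t+t_0}\bar B_-(t,\tau)\,d\tau\le\frac56-\frac{\bar h(t)}2,\qquad
\int_{t+t_0}^\infty\bar B_-(t,\tau)\,d\tau\le\frac13,\label{neg1}\\
\int_0^\infty\bar B_-(t,\tau)\,d\tau\le0.746\,t.\label{neg2}
\end{gather}

\noindent{\bf Proof.}
We have $\bar B_-(t,\tau)\le\bar k_-(t-\tau)+\bar k_+(t+\tau)$. The integral
of the right side over $0<\tau<t+t_0$ equals
$|\int_t^{t_0}\bar k|=\frac12(\bar h(t_0)-\bar h(t))$. Its integral over
$\tau>t+t_0$ equals $\int_0^\infty\bar k_-$. This proves (\ref{neg1}).

By (\ref{B}), $\bar B_-(t,\tau)\le\int_{|t-\tau|}^{t+\tau}(\bar k')_+$.
For fixed $x$, the set of $\tau$ with $|t-\tau|<x<t+\tau$ has measure at
most $2t$. Since $\int_0^\infty(\bar k')_+=|\bar k(t_1)|<0.373$, we obtain
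(\ref{neg2}). \hfill$\square$

\medskip
For $\delta>0$ define
$$
\ell_\delta(t)=0.8\min\{1,(t/\delta)^{1/3}\},\qquad\ell=\ell_{0.75}.
$$

\noindent{\bf Lemma 2.} {\it In the sense of quadratic forms on
$L^2(0,\infty)$,}
\begin{equation}\label{forms}
B_0\le2.97\,\ell^2,\qquad\bar B\le2.97\,\ell_{0.35}^2,\qquad
\bar B\le\bar h+0.87 .
\end{equation}

\noindent{\bf Proof.}
Let $0<W(t)\le W_*$ and $z=B_qv$. The Fourier representation in (\ref{B})
and the Cauchy--Schwarz inequality give
$$
\|z\|^2\le\lambda_q\la z,v\ra,\qquad
z(t)^2\le B_q(t,t)\la z,v\ra\le\beta_qt^2\la z,v\ra .
$$
Hence $\int_0^\infty z^2/W\le\Lambda\la z,v\ra$, where
$$
\Lambda=\frac{\lambda_q+\beta_qI_W}{W_*},\qquad
I_W=\int_0^\infty t^2\Bigl(\frac{W_*}{W(t)}-1\Bigr)dt .
$$
Since $\la z,v\ra^2\le\int z^2/W\cdot\int Wv^2$, it follows that
$B_q\le\Lambda W$.

For $W=\ell_\delta^2$ we have $W_*=0.64$ and $I_W=2\delta^3/21$. By
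(\ref{const}), $\Lambda<1.71$ when $q=0$, $\delta=0.75$, and $\Lambda<2.962$
when $q=\bar q$, $\delta=0.35$.

For $W=0.87+\min(3t,1)\le\bar h+0.87$ we have $W_*=1.87$. Jensen's
inequality for the concave function $x/(x+0.87)$ gives
$$
I_W=\frac1{27}\int_0^1x(1-x)\frac{x}{x+0.87}\,dx
\le\frac1{162}\cdot\frac{0.5}{1.37}<0.0023 .
$$
Therefore $\Lambda<1.869/1.87<1$. \hfill$\square$

\section{The Existence Theorem for the Single Equation}\label{s:one}

Consider the iteration used in \cite{Vol}, with the real cube root:
\begin{equation}\label{iter}
\Phi_0(t)=\sgn t,\qquad\Phi_{n+1}=(K_q\Phi_n)^{1/3}.
\end{equation}
We shall enclose the iterates between two barriers, estimating the positive
and negative parts of the kernel separately, as is usual for mixed monotone
operators. The lower barrier is $\ell$, which is high enough for Lemma~2 to
yield a contraction. The upper barrier is
$$
U(t)=\begin{cases}
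1.35,&0\le t<2.3,\\
1.18,&2.3\le t<2.3+t_0,\\
1.114,&t\ge2.3+t_0 .
\end{cases}
$$
Let $\Mc$ be the set of measurable functions $\varphi$ on $(0,\infty)$ with
$\ell\le\varphi\le U$.

\medskip\noindent{\bf Lemma 3.} {\it If $\varphi\in\Mc$, then
$\ell^3\le B_0\varphi\le U^3$ and $\ell_{0.35}^3\le\bar B\varphi\le U^3$.}

\medskip\noindent{\bf Proof.}
The function $\rho=0.8-\ell$ is nonnegative and nonincreasing. It vanishes
for $t\ge0.75$, and
\begin{equation}\label{rho}
\int_0^\infty\rho(\tau)\,d\tau=0.15,\qquad
\int_0^\infty\tau\rho(\tau)\,d\tau=\frac9{280}.
\end{equation}
Note that $0.8^3=0.512$.

\emph{1. The case $q=0$.} We have $B_0\varphi\le1.35<1.114^3$, and
$$
B_0\varphi\ge B_0\ell=0.8\erf t-B_0\rho\ge0.8\erf t-0.073\,t .
$$
The last function is concave and vanishes at $0$. It exceeds $0.514$ at
$t=0.75$, because $\erf0.75>0.711$. Hence $B_0\ell\ge\ell^3$ on $[0,0.75]$.
The inequality persists for larger $t$: the odd extension of $\ell$ is
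nondecreasing, and therefore so is $B_0\ell$.

\emph{2. The upper bound for $q=\bar q$.} We have
$0\le1.35-\varphi\le1.35$ everywhere, and $1.35-\varphi\le0.55$ beyond
$t_0$. By (\ref{neg1}) and (\ref{mass}),
$$
\bar B\varphi\le1.35\,\bar h+1.35\Bigl(\frac56-\frac{\bar h}2\Bigr)
+\frac{0.55}3<2.44<1.35^3 .
$$

Now let $t\ge2.3$, and let $\Phi$ be the odd extension of $\varphi$. Then
$$
\bar B\varphi(t)=0.8+\int_\R\bar k_+(t-\tau)(\Phi(\tau)-0.8)\,d\tau
+\int_\R\bar k_-(t-\tau)(0.8-\Phi(\tau))\,d\tau .
$$
The first integral is at most $\frac56(U(t-t_0)+U(t)-1.6)$. In the second,
the region $\tau<0$ contributes at most
$2.15\int_t^\infty\bar k_-=1.075\,\bar g(t)$. On $[0,0.75]$ the function
$\bar k_-(t-\tau)$ increases with $\tau$, since $t-0.75>t_1$, while $\rho$
decreases and has mean $0.2$. By Chebyshev's integral inequality, the region
$\tau>0$ contributes at most
$$
\int_0^{0.75}\bar k_-(t-\tau)\rho(\tau)\,d\tau
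\le0.2\int_{t-0.75}^t\bar k_-\le0.1\,\bar g(t-0.75).
$$
So the second integral is less than $0.054$ for $t\ge2.3$. For
$t\ge2.3+t_0>3.17$ it is at most
$1.075\,\bar g(3.17)+0.1\,\bar g(2.3)<0.003$. Thus
\begin{align*}
\bar B\varphi(t)&\le1.575+0.054<1.18^3&&(t\ge2.3),\\
\bar B\varphi(t)&\le1.379+0.003<1.114^3&&(t\ge2.3+t_0).
\end{align*}

\emph{3. The lower bound for $q=\bar q$.} Since
$-\rho\le\varphi-0.8\le U-0.8$,
\begin{equation}\label{low}
\bar B\varphi(t)\ge0.8\,\bar h(t)
-\int_0^\infty\bar B_-(t,\tau)(U(\tau)-0.8)\,d\tau-d(t),
\end{equation}
where $d(t)=\int_0^\infty\bar B_+(t,\tau)\rho(\tau)\,d\tau$. By (\ref{const})
and (\ref{rho}), $d(t)\le0.491\,t$. Together with (\ref{neg2}) this gives
$$
\bar B\varphi(t)\ge0.8\,\bar h(t)-0.91\,t .
$$
The right side is concave on $[0,0.6]$ and vanishes at $0$. It exceeds
$0.52$ at $t=0.35$ and at $t=0.6$. This proves the assertion for $t\le0.6$.

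For $t\ge0.6$ we must show that $\bar B\varphi\ge0.512$. Inserting
(\ref{neg1}) into (\ref{low}), we get
\begin{equation}\label{low2}
\bar B\varphi(t)\ge1.075\,\bar h(t)-\frac{0.575+U(t+t_0)}3-d(t).
\end{equation}
If $|t-\tau|\ge x$ and $0\le x\le t_1$, the monotonicity properties of
$\bar k$ give $\bar B_+(t,\tau)\le\bar k(x)-\bar k(t_1)$. Consequently
$$
d(t)\le0.15\,(\bar k(x)-\bar k(t_1))\quad\text{whenever}\quad
0\le x\le\min\{t_1,(t-0.75)_+\}.
$$
The minimum of $\bar h$ over a compact interval is attained at an endpoint.
We obtain the following bounds, the last column being computed from
(\ref{low2}):
$$
\begin{array}{c|c|c|c|c|c}
t&\bar h(t)\ge&U(t+t_0)\le&x&d(t)\le&\bar B\varphi(t)\ge\\ \hline
{[0.6,1.43]}&1.357&1.35&0&0.304&0.513\\
{[1.43,1.8]}&1.141&1.18&0.68&0.117&0.524\\
{[1.8,2.1]}&1.052&1.18&1.05&0.020&0.525\\
{[2.1,2.3]}&1.023&1.18&t_1&0&0.514\\
{[2.3,\infty)}&1&1.114&t_1&0&0.512
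\end{array}
$$
This completes the proof. \hfill$\square$

\medskip\noindent{\bf Theorem 1.} {\it Let $0\le q^2\le0.96$. Equation
(\ref{Ione}) has exactly one bounded odd solution $\Phi$ with
$\Phi\ge\ell$ on $(0,\infty)$. It is a continuous rolling solution, and
there are $C,\varepsilon>0$ such that
$$
|\Phi(t)-\sgn t|\le Ce^{-\varepsilon|t|}.
$$
The iterates (\ref{iter}) converge to $\Phi$ uniformly on $\R$ at a
geometric rate.}

\medskip\noindent{\bf Proof.}
Put $T\varphi=(B_q\varphi)^{1/3}$ and
$\omega=(1-\theta)\ell^2+\theta\ell_{0.35}^2$, with $\theta$ as in
(\ref{aff}). By Lemma~3 and the concavity of $x^{2/3}$, the map $T$ sends
$\Mc$ into itself and $(T\varphi)^2\ge\omega$ for $\varphi\in\Mc$. Hence for
$\varphi,\psi\in\Mc$
\begin{equation}\label{lip}
\sqrt\omega\,|T\varphi-T\psi|
\le\frac{|B_q(\varphi-\psi)|}{3\sqrt\omega}
=\frac13\bigl|S\bigl(\sqrt\omega\,(\varphi-\psi)\bigr)\bigr|,
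\end{equation}
where $S$ is the operator with kernel
$B_q(t,\tau)/\sqrt{\omega(t)\omega(\tau)}$.

By (\ref{B}), $|B_q(t,\tau)|\le C\min(t,\tau,1)e^{-|t-\tau|}$. Since
$\omega\ge\ell^2$, this gives $|S(t,\tau)|\le Ce^{-|t-\tau|}$. So $S$ is
bounded and self-adjoint on $L^2(0,\infty)$. Lemma~2 and (\ref{aff}) give
$0\le B_q\le2.97\,\omega$, and therefore $\|S\|\le2.97$.

The kernel of $e^{st}Se^{-st}-S$ is bounded in modulus by
$Ce^{-|t-\tau|}(e^{|s(t-\tau)|}-1)$, so its operator norm tends to zero with
$s$. Fix $\varepsilon\in(0,\frac12)$ such that
$\|e^{st}Se^{-st}\|\le2.99$ for $s=\pm\varepsilon$. Set
$\|v\|_s=\|e^{st}\sqrt\omega\,v\|$ and $\kappa=2.99/3$. Then (\ref{lip})
yields
\begin{equation}\label{contr}
\|T\varphi-T\psi\|_s\le\kappa\|\varphi-\psi\|_s,\qquad s=\pm\varepsilon .
\end{equation}

The set $\Mc$ is complete in the norm $\|\cdot\|_{-\varepsilon}$. Thus $T$
has exactly one fixed point $\varphi\in\Mc$. Its odd extension $\Phi$
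satisfies $\Phi=(K_q\Phi)^{1/3}$ and is therefore continuous.

The restrictions of the iterates (\ref{iter}) are $\varphi_n=T^n1\in\Mc$.
The difference $\varphi_1-\varphi_0=h_q^{1/3}-1$ has finite norm
$\|\cdot\|_\varepsilon$. So (\ref{contr}) gives
$\|\varphi_n-\varphi\|_\varepsilon\le C\kappa^n$. By the bound for the kernel
and the Cauchy--Schwarz inequality,
$$
|\varphi_{n+1}^3(t)-\varphi^3(t)|=|B_q(\varphi_n-\varphi)(t)|
\le C\kappa^ne^{-\varepsilon t}.
$$
This proves uniform geometric convergence. For $n=0$ it reads
$|h_q-\varphi^3|\le Ce^{-\varepsilon t}$, which gives the behavior at
infinity.

Finally, let $\psi\ge\ell$ be any bounded solution of $B_q\psi=\psi^3$, and
put $m=\sup(\psi-U)_+$. We have $\min(\psi,U)\in\Mc$, and
$\int_\R|k_q|\le7/3$ by (\ref{mass}). Lemma~3 and $U\ge1$ then give
$$
\psi^3\le U^3+\tfrac73m\le\bigl(U+\tfrac79m\bigr)^3 .
$$
Hence $m=0$. So $\psi\in\Mc$, and $\psi=\varphi$. \hfill$\square$

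\section{The Boundary Problem for the System}\label{s:sys}

If $\Upsilon\ge0$ is not zero, then $\Psi^2=K\Upsilon$ is positive
everywhere. Thus $\Psi$ must jump where it changes sign, as was observed in
\cite{AJK,Vol}. We look for $\Psi=f\sgn t$ with $f$ even, positive and
continuous, and for even $\Upsilon$.

In this section functions on $(0,\infty)$ are extended \emph{evenly} before
$K$ is applied. The system becomes
\begin{equation}\label{feq}
f^2=K\Bigl(\frac{B_qf}{f}\Bigr),\qquad\Upsilon=\frac{B_qf}f .
\end{equation}
Put $u=f^2-1$, $v=f-1$ and $A_q=B_q-h_q$. Since $A_q1=0$, the equation for
$f$ is equivalent to
\begin{equation}\label{ueq}
u=K\Bigl(g_q+\frac{A_qv}f\Bigr).
\end{equation}

Let $K^{1/2}=e^{\partial^2/8}$. Let $\Hc$ be the Hilbert space of functions
$u=K^{1/2}w$ with $w$ even and square integrable, normed by
$\|u\|_\Hc=\|w\|$. Its elements are continuous and tend to zero at infinity.
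For $u\in\Hc$ and $\varphi\in L^2(0,\infty)$ we have
\begin{equation}\label{H}
\|u\|\le\|u\|_\Hc,\qquad(K\varphi,u)_\Hc=\la\varphi,u\ra,\qquad
|u(t)|\le r(t)\|u\|_\Hc ,
\end{equation}
where
$$
r(t)=(k(0)+k(2t))^{1/2}=\pi^{-1/4}(1+e^{-4t^2})^{1/2}<1.063 .
$$
The last inequality in (\ref{H}) is the Cauchy--Schwarz inequality for the
kernel of $K^{1/2}$ on even functions.

\medskip\noindent{\bf Lemma 4.} {\it The functions $p_q=Kg_q$ satisfy}
$$
p_0\ge-\tfrac12,\quad\|p_0\|_\Hc^2<0.239,\qquad
\bar p(t)\ge0.111\,e^{-t^2/2},\quad\|\bar p\|_\Hc^2<0.147 .
$$

\noindent{\bf Proof.}
Write $g_q=4q^2b-a$, where $a=1-\erf|t|$ and $b=|t|k(t)$. Let
$\eta(t)=\erf(t/\sqrt2)$, so that $\eta'=\sqrt{2/\pi}\,e^{-t^2/2}$ and
$\eta''=-t\eta'$. Completing the square gives $(Ka)'=-\eta\eta'$ and
$$
Ka=\tfrac12(1-\eta^2),\qquad Kb=\tfrac14\eta'(\eta'+t\eta).
$$
In particular $p_0\ge-\frac12$. Comparing the Gaussian measures of a square
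and of its inscribed disc, we get $1-\eta^2\le e^{-t^2/2}$. Also
$(\eta'+t\eta)'=\eta$, so $\eta'+t\eta\ge\sqrt{2/\pi}$. Hence
$p_q\ge(2q^2/\pi-\frac12)e^{-t^2/2}$, which gives the lower bound for
$\bar p$.

In polar coordinates one finds
$$
I=\int_0^\infty k\eta\eta'\,dt
=\frac2{\pi^{3/2}}\iint_{0<s<t}e^{-(3t^2+s^2)/2}\,ds\,dt
=\frac1{3\sqrt{3\pi}} .
$$
On $t>0$ we have $b=-k'/2$, $a'=-2k$ and $(k\eta')'=-3tk\eta'$. Integration
by parts gives
\begin{align*}
\la b,Ka\ra&=\frac1{4\sqrt\pi}-\frac I2=0.0867582\ldots,\\
\la a,Ka\ra&=-\int_0^\infty t\,(a\,Ka)'
=2\la b,Ka\ra+\int_0^\infty\eta'(a\eta)'\\
&=\frac1{\sqrt\pi}-3I=0.2384545\ldots,\\
\la b,Kb\ra&=\frac13\int_0^\infty tk\eta'^2+\frac I{12}
=\frac1{6\pi^{3/2}}+\frac I{12}=0.0389793\ldots
\end{align*}
Therefore $\|p_0\|_\Hc^2=\la a,Ka\ra<0.239$, and
$$
\|\bar p\|^2_\Hc=\la a,Ka\ra-7.68\la b,Ka\ra+3.84^2\la b,Kb\ra
=0.1469\ldots
$$
The proof is complete. \hfill$\square$

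\medskip
For $u\in\Hc$ with $\inf(1+u)>0$, put $f=\sqrt{1+u}$, $v=f-1$ and
$$
\Ec_q(u)=\tfrac12\|u\|_\Hc^2-\la g_q,u\ra-\la A_qv,v\ra .
$$
By (\ref{H}) this functional is differentiable on an open subset of $\Hc$,
with
\begin{equation}\label{dE}
\Ec_q'(u)\zeta=(u,\zeta)_\Hc-\la g_q+A_qv/f,\zeta\ra .
\end{equation}
Its critical points are the solutions of (\ref{ueq}). We shall minimize it
under the constraint $f\ge2/3$. The next lemma shows that a minimizer does
not touch the constraint.

\medskip\noindent{\bf Lemma 5.} {\it Let $0\le q^2\le0.96$ and $u\in\Hc$.
If $1+u\ge4/9$ and $\Ec_q'(u)u\le0$, then $1+u\ge0.47$ and
$\|u\|_\Hc\le0.93$.}

\medskip\noindent{\bf Proof.}
For fixed $u$ the quantity
$$
\Ec_q'(u)u=\|u\|_\Hc^2-(p_q,u)_\Hc-\la A_qv,u/f\ra
$$
is affine in $q^2$. It is therefore nonpositive at $q=0$ or at $q=\bar q$,
and it suffices to treat these two cases. Put
$$
a_1=\frac12\Bigl(\frac1{2f}+\frac1{1+f}\Bigr),\qquad
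a_2=\frac12\Bigl(\frac1{2f}-\frac1{1+f}\Bigr)=\frac{1-f}{4f(1+f)} .
$$
Then $v=(a_1-a_2)u$ and $u/f=2(a_1+a_2)u$. As $A_q$ is symmetric,
\begin{equation}\label{pol}
\la A_qv,u/f\ra=2\la A_q(a_1u),a_1u\ra-2\la A_q(a_2u),a_2u\ra .
\end{equation}
Where $2/3\le f\le1$, we have $0<a_1\le0.675$ and $0\le a_2\le0.075$. Where
$f\ge1$, we have $|a_2|\le1/16$ and
$$
a_1^2+2a_2^2\le(a_1+|a_2|)^2=(1+f)^{-2}\le\tfrac14 .
$$

\emph{The case $q=0$.} We have $A_0\ge-1$, and
$$
\la A_0\varphi,\varphi\ra
=-\frac12\int_0^\infty\!\!\int_0^\infty
B_0(t,\tau)(\varphi(t)-\varphi(\tau))^2\,dt\,d\tau\le0 .
$$
So (\ref{pol}) is at most $2\cdot0.075^2\|u\|^2\le0.02\|u\|_\Hc^2$. Hence
$0.98\|u\|_\Hc^2\le(p_0,u)_\Hc$, that is,
$$
\|u-p_0/1.96\|_\Hc\le\|p_0\|_\Hc/1.96<0.25 .
$$
It follows that $\|u\|_\Hc<0.5$ and
$1+u\ge1-0.5/1.96-0.25\cdot1.063>0.47$.

\emph{The case $q=\bar q$.} By (\ref{mass}) and Lemma~2,
$-1.74\le\bar A\le0.87$. So (\ref{pol}) is at most
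$1.74\int_0^\infty(a_1^2+2a_2^2)u^2$. Here the coefficient of $u^2$ is at
most $0.435$ where $u\ge0$. Where $u<0$ it is at most
$1.74(0.675^2+2\cdot0.075^2)<0.813$. Thus
$$
0\ge0.565\|u\|_\Hc^2-(\bar p,u)_\Hc-0.378\|u_-\|^2 .
$$
Put $z=u-\bar p/1.13$. Since $\bar p\ge0$, we have $u_-\le|z|$. Completing
the square, we obtain
$$
0.187\|z\|_\Hc^2\le\|\bar p\|_\Hc^2/2.26 .
$$
By Lemma~4, $\|z\|_\Hc<0.59$ and $\|u\|_\Hc\le0.93$. With $x=e^{-t^2/2}$,
Lemma~4 and (\ref{H}) now give
$$
1+u(t)\ge1+0.098\,x-0.444\sqrt{1+x^8}.
$$
The right side is concave in $x\in[0,1]$ and exceeds $0.47$ at both
endpoints. \hfill$\square$

\medskip\noindent{\bf Theorem 2.} {\it Let $0\le q^2\le0.96$. The system
(\ref{Isys}) has a rolling solution such that $\Psi(t)=f(t)\sgn t$ for
$t\ne0$, where $f$ is even and real-analytic, $0.68<f<1.44$, and
$f-1\in L^2(\R)$. The function $\Upsilon$ is even and continuous. It
vanishes at $t=0$, is positive elsewhere, and tends to $1$ at infinity.}

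\medskip\noindent{\bf Proof.}
We use Galerkin approximations. Choose increasing finite-dimensional
subspaces $\Hc_n$ whose union is dense in $\Hc$. Let $u_n$ minimize $\Ec_q$
on the compact convex set
$$
\{u\in\Hc_n:\ \|u\|_\Hc\le1,\ 1+u\ge4/9\}.
$$
This set contains $0$, so $\Ec_q'(u_n)u_n\le0$. By Lemma~5, $u_n$ is an
interior point of the set in $\Hc_n$. Hence
\begin{equation}\label{gal}
(u_n,\zeta)_\Hc=\la g_q+A_qv_n/f_n,\zeta\ra,\qquad\zeta\in\Hc_n .
\end{equation}

Pass to a subsequence that converges weakly in $\Hc$ to some $u$. By
(\ref{H}) it converges pointwise and boundedly, and $0.47\le1+u\le2.063$. By
dominated convergence, $A_qv_n/f_n\to A_qv/f$ pointwise. This sequence is
bounded in $L^2$, so it also converges weakly in $L^2$. Passing to the limit
in (\ref{gal}), we get $\Ec_q'(u)=0$. Thus (\ref{feq}) holds.

The function $f=\sqrt{1+u}$ has the stated properties and tends to $1$. So
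$\Upsilon=B_qf/f$ is continuous, vanishes at $0$ and tends to $1$. If we set
$\Psi(0)=f(0)$, the system (\ref{Isys}) holds at every point.

It remains to show that $B_qf>0$ for $t>0$. Clearly $B_0f>0$. By
(\ref{mass}) and Lemma~1,
$\int_0^\infty\bar B_-(t,\tau)\,d\tau\le\frac23\bar h(t)$; here we use
(\ref{neg2}) for $t\le1/3$ and (\ref{neg1}) for $t\ge1/3$. Therefore
$$
\bar Bf\ge0.68\,\bar h-(1.44-0.68)\cdot\tfrac23\,\bar h>0 ,
$$
and (\ref{aff}) finishes the proof. \hfill$\square$

\medskip
The physical tachyon field of \cite{AJK} is $K^{1/2}\Psi$. For the solution
just constructed it is entire, vanishes at $t=0$, is positive for $t>0$ and
tends to $1$. So it passes from the perturbative vacuum to the true one, as
described there.

\section{Absence of Rolling Solutions for Large $q$}\label{s:large}

We normalize a hypothetical solution at the point where it changes sign and
let $q\to\infty$. Let $X$ be the completion of $C_0^\infty(\R)$ in the norm
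$$
\|\varphi\|_X=\sup_t e^{2|t|}(|\varphi(t)|+|\varphi'(t)|).
$$
It is a separable Banach space. For $\mu\in X'$ put
$K\mu(t)=\mu(k(t-\cdot))$. This map is injective. Indeed, if $K\mu=0$, then
the entire function $z\mapsto\mu(e^{-\tau^2+2z\tau})$ vanishes on $\R$, and
hence identically. So the Fourier transform of $e^{-\tau^2}\mu$ is zero.

\medskip\noindent{\bf Lemma 6.} {\it Let $1\le q_n\to\infty$. Let $F_n$ be
nonzero elements of $L^\infty(\R)$ with $tF_n(t)\ge0$ and
$t\,K_{q_n}F_n(t)\ge0$. Put
$$
c_n=|KF_n(0)|+(KF_n)'(0),\qquad\mu_n=F_n/c_n,\qquad y_n=K\mu_n .
$$
Then, with an absolute constant $C$,
\begin{equation}\label{loc}
\int_{t\le|\tau|\le t+1}|\mu_n(\tau)|\,d\tau\le Ce^t,\qquad t\ge1 .
\end{equation}
Along a subsequence, $\mu_n\to\mu$ weakly-$*$ in $X'$, and $y_n\to y=K\mu$
locally uniformly with all derivatives. The limit has the following
properties:

{\rm(a)} $y''\in L^1(\R)$;

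{\rm(b)} $y$ does not tend to zero at both ends of the axis;

{\rm(c)} if $y''\equiv0$, then $\mu(t)=t$.}

\medskip\noindent{\bf Proof.}
We have $(KF_n)'(0)=2\int\tau k(\tau)F_n(\tau)\,d\tau>0$. So $c_n>0$ and
$|y_n(0)|+y_n'(0)=1$. For $t\ge0$ the hypothesis gives
$y_n''\le y_n/q_n^2$, whence
$$
y_n(t)\le y_n(0)\cosh(t/q_n)+y_n'(0)\,q_n\sinh(t/q_n)\le e^t .
$$
On the other hand,
\begin{equation}\label{pos}
y_n(t)-e^{-t^2}y_n(0)=\int_\R k(t-\tau)(1-e^{-2t\tau})\mu_n(\tau)\,d\tau ,
\end{equation}
and for $t\ge0$ the integrand is nonnegative. These two facts, applied to
$\mu_n(t)$ and to $-\mu_n(-t)$, prove (\ref{loc}).

The normalization also gives $|\int k\mu_n|\le1$ and
$\int_{-1}^1|\tau\mu_n(\tau)|\,d\tau\le C$. For $\varphi\in X$ we have
$$
|\varphi(\tau)-\varphi(0)e^{-\tau^2}|
\le C\|\varphi\|_X\min(|\tau|,e^{-2|\tau|}).
$$
Hence $\mu_n$ is bounded in $X'$ and has a weakly-$*$ convergent
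subsequence. The convergence of $y_n$ follows, because the maps
$t\mapsto k^{(j)}(t-\cdot)$ are continuous with values in $X$.

The limit $y$ is concave on $[0,\infty)$, and it is bounded below there by
(\ref{pos}). In the same way it is convex and bounded above on
$(-\infty,0]$. Therefore $0\le y'\le y'(0)$ and $\int|y''|\le2y'(0)$, which
is (a). Since $y$ is monotone and $|y(0)|+y'(0)=1$, we get (b). If
$y=c+c't$, then $\mu=c+c't$ by injectivity. The condition $t\mu\ge0$ forces
$c=0$, and the normalization gives $c'=1$. \hfill$\square$

\medskip\noindent{\bf Theorem 3.} {\it There is $q_1<\infty$ such that for
$q>q_1$ neither equation (\ref{Ione}) nor the system (\ref{Isys}) has a
rolling solution. No symmetry of the solution is assumed.}

\medskip\noindent{\bf Proof.}
Suppose that one of the problems has rolling solutions for a sequence
$q_n\to\infty$. Translate them so that $t_*=0$. Apply Lemma~6 with
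$F_n=\Psi_n$ or $F_n=\Phi_n$, and put $\alpha_n=c_n/q_n$.

\emph{The system.} With $\sigma_n=\Upsilon_n/c_n^2\ge0$ the equations give
\begin{equation}\label{resc}
\mu_n^2=K\sigma_n,\qquad
\alpha_n^2\sqrt{K\sigma_n}\,\sigma_n=|y_n/q_n^2-y_n''| .
\end{equation}
For $|t-j|\le3$ we have $\mu_n(t)^2\ge k(4)\int_j^{j+1}\sigma_n$. So
(\ref{loc}) implies $\int_j^{j+1}\sigma_n\le Ce^{2|j|}$ for all integers
$j$. Along a subsequence, $\sigma_n$ converges vaguely to a measure
$\sigma\ge0$, and $K\sigma_n\to K\sigma$ locally uniformly. Thus
$\mu=\sqrt{K\sigma}\,\sgn t$. By (b), $\sigma\ne0$, so $K\sigma>0$
everywhere. The second equation in (\ref{resc}) now shows that $\alpha_n$
has a finite limit $\alpha$, and that
$$
\alpha^2\sqrt{K\sigma}\,d\sigma=|y''|\,dt .
$$
If $\alpha=0$, then $\mu=t$ by (c), contrary to $K\sigma(0)>0$. If
$\alpha>0$, then (a) gives
$$
\sum_j\sigma([j,j+1))^{3/2}\le C\int\sqrt{K\sigma}\,d\sigma<\infty .
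$$
Hence $K\sigma$, $\mu$ and $y$ tend to zero at both ends, contrary to (b).

\emph{The single equation.} From (\ref{Ione}) we get
$\sup\Phi_n^2\le\int|k_{q_n}|\le Cq_n^2$. So $\alpha_n$ is bounded, and we
may assume that $\alpha_n\to\alpha$. The equation reads
\begin{equation}\label{resc2}
\alpha_n^2\mu_n^3=y_n/q_n^2-y_n'' .
\end{equation}
If $\alpha>0$, then $\mu=(-y''/\alpha^2)^{1/3}$, which lies in $L^3(\R)$ by
(a). Then $y=K\mu$ tends to zero at both ends, contrary to (b). Hence
$\alpha=0$. The functions $\mu_n$ are bounded in
$L^1_{\rm loc}(\R\setminus\{0\})$. Taking cube roots in (\ref{resc2}), we
find $y''\equiv0$. By (c), $\mu(t)=t$.

This limit is incompatible with conservation of energy \cite{MZ,AJK}. We
derive that law in the form needed here. For a solution $\Phi$ of
(\ref{Ione}) put
$$
J(t)=\iint_{x<t<z}k_q'(z-x)\Phi(x)\Phi(z)\,dx\,dz .
$$
The function $\Phi$ is continuous and $k_q'$ is odd, so
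$J'=-\Phi\,(K_q\Phi)'$. The function
$\frac34\Phi^4=\frac34|K_q\Phi|^{4/3}$ is of class $C^1$, with derivative
$\Phi\,(K_q\Phi)'$. Their sum is therefore constant. Letting $t\to+\infty$,
we find for a rolling solution
\begin{equation}\label{energy}
\frac34\Phi^4(t)+J(t)=\frac34+\int_0^\infty s\,k_q'(s)\,ds=\frac14 .
\end{equation}

Fix $\chi\in C_0^\infty(\R)$ with $\int\chi=1$. Multiply (\ref{energy}) by
$\chi$, integrate, and use $\Phi^4=\Phi K_q\Phi$. This gives
\begin{equation}\label{avg}
\iint_{\R^2}N_n(x,z)\mu_n(x)\mu_n(z)\,dx\,dz=\frac1{4c_n^2q_n^2}>0,
\end{equation}
where
$$
N_n(x,z)=\frac1{q_n^2}\Bigl[\frac34\chi(x)k_{q_n}(z-x)
+\frac12k_{q_n}'(z-x)\int_x^z\chi\Bigr].
$$
On the support of $N_n$ the segment between $x$ and $z$ meets the support of
$\chi$. So $N_n$ and each of its derivatives are bounded by
$Ce^{-(x^2+z^2)/C}$, uniformly in $n$. Also $k_{q_n}/q_n^2\to-k''$ with all
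derivatives. It follows that the functions
$z\mapsto\int N_n(x,z)\mu_n(x)\,dx$ converge in the norm of $X$. We may
therefore pass to the limit on the left side of (\ref{avg}).

The first term of $N_n$ contributes zero in the limit, because $k''*t=0$.
The second contributes $\int\chi J_\infty$, where
$$
J_\infty(t)=-\iint_{x<t<z}k'''(z-x)\,xz\,dx\,dz
=-\int_0^\infty k'''(s)\Bigl(t^2s-\frac{s^3}6\Bigr)ds=-\frac12 .
$$
So the positive numbers (\ref{avg}) tend to $-1/2$, a contradiction.
\hfill$\square$

\medskip
For either problem let $q_{\rm cr}$ be the supremum of those $q$ for which a
rolling solution exists. Theorems 1--3 give
$$
q^2_{\rm string}<0.96\le q^2_{\rm cr}<\infty .
$$
Our arguments do not determine $q_{\rm cr}$, so the values found in
\cite{Vol} remain numerical. We also leave open the uniqueness of the
solution of the system, and the existence for large $q$ of solutions that
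join the vacua but violate the sign conditions of Section~\ref{s:setup}.

\end{document}
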